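\documentclass[11pt,reqno,centertags]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[A sharp Poincar\'e--Beckner inequality]{A sharp form of the multicomponent Poincar\'e--Beckner inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
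We prove a vectorial Poincar\'e--Beckner inequality that holds for all nonnegative functions. It implies the inequality of Kondratyev, Monsaingeon and Vorotnikov with a computable constant that blows up at the optimal rate near the degenerate states. Their sign conditions on the coefficients are removed, and the hypothesis on the domain is reduced to a necessary one. As an application, we prove their conjecture on exponential convergence to the ideal free distribution in dimensions one and two.
\end{abstract}
\maketitle

\textbf{MSC [2020] 26D10, 35B40, 35K65, 92D40}

\section{Introduction}

Let $p\ge1$, and let $\Omega\subset\R^d$ be a bounded domain, with the Lebesgue measure normalized so that $|\Omega|=1$. Given a matrix function $A$ and a vector function $\bmm$ on $\Omega$, we associate with $\bu\in W^1_p(\Omega;\R^N_+)$, where $\R_+=[0,\infty)$, the function $\bff=\bff(\bu)=\bmm-A\bu$ and the quantities
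\[
E(\bu)=\int_\Omega\sum_{i=1}^N|f_i|^p,\qquad
D(\bu)=\int_\Omega\sum_{i=1}^N u_i\bigl(|f_i|^p+|\nabla f_i|^p\bigr).
\]
The subject of this paper is the inequality
\begin{equation}\label{eq:main}
\sum_{i=1}^N\Bigl(\int_\Omega u_i\Bigr)\Bigl(\int_\Omega|f_i|^p\Bigr)\le C_*D(\bu)
\qquad\text{for all }\bu\in W^1_p(\Omega;\R^N_+).
\end{equation}

It originates in the multicomponent Poincar\'e--Beckner inequality
\begin{equation}\label{eq:kmv}
E(\bu)\le C\,D(\bu)
\end{equation}
of Kondratyev, Monsaingeon and Vorotnikov \cite{KMV}. For $I\subset\{1,\dots,N\}$, let $\bu_I$ be the solution of
\begin{equation}\label{eq:uI}
u_i=0\quad(i\in I),\qquad f_j=0\quad(j\notin I),
\end{equation}
and put $\bu^\infty=\bu_\varnothing=A^{-1}\bmm$. Every nonnegative $\bu_I$ other than $\bu^\infty$ violates \eqref{eq:kmv}. The main theorem of \cite{KMV} gives \eqref{eq:kmv} on any set of functions separated from these states. It assumes that $\Omega$ admits the relative isoperimetric inequality and that two families of determinants built from $A$ and $\bmm$ are positive. The proof is by contradiction and gives no bound on $C$.

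Inequality \eqref{eq:main} has no exceptional states. We prove it, with a computable constant, whenever the same determinants stay away from zero, whatever their signs, and $\Omega$ admits the Poincar\'e inequality. It gives \eqref{eq:kmv} with $C=C_*/\min_i\int_\Omega u_i$, and it determines the rate at which $C$ blows up near each $\bu_I$. For constant coefficients we need only that the principal minors of $A$ are nonzero, and $C_*$ does not depend on $\bmm$. For variable coefficients we also extend the theorem of \cite{KMV} to the case where the determinants involving $\bmm$ may vanish.

The related results that we know of concern one component. For $N=1$, inequality \eqref{eq:kmv} was obtained in \cite{KMVa} with a constant depending on the mass. It was extended to nonlinear $f$ and to other entropies in \cite{KV1,KV2}; see also \cite{MZ}. Geltner and J\"ungel \cite{GJ} prove scalar Beckner-type inequalities and apply them to systems whose entropy production dominates a diagonal expression $\sum_i|\nabla u_i^s|^2$. The integrand of $D$ has no such lower bound in general.

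For $p=2$ and symmetric positive definite $A$, the functional $D$ is the entropy production of the fitness-driven population model
\begin{equation}\label{eq:pde}
\partial_tu_i=-\operatorname{div}(u_i\nabla f_i)+u_if_i\quad(i=1,\dots,N)
\end{equation}
with no-flux boundary conditions. In \cite[Theorem 2]{KMVb}, exponential convergence to the ideal free distribution $\bu^\infty$ is proved for initial entropies below a threshold. It is conjectured there that the convergence holds whenever all species are initially present. We prove this conjecture for $d\le2$ and every $N$. For $d\ge3$ we prove exponential convergence to some $\bu_I$, but we have not been able to show that $I=\varnothing$.

We prove \eqref{eq:main} by estimating $u_i(x)|f_i(y)|^p$ pointwise and applying the ordinary Poincar\'e inequality to auxiliary functions whose gradients involve $\nabla f_j$ only where $u_j$ is not small. When the determinants are positive, the merged level sets of \cite{KMV} suggest a formula for such functions. In general we construct them from a degenerate length on $\Omega\times\R^N_+$. The key estimate for this length is modelled on the oscillation inequalities for the Skorokhod problem \cite{W,KW}.

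Section~\ref{sec:results} contains the assumptions and the results. Section~\ref{sec:aux} introduces the auxiliary functions, whose properties are verified in the Appendix. The inequalities are proved in Sections~\ref{sec:p1}--\ref{sec:p3}, their optimality in Section~\ref{sec:opt}, and the convergence results in Section~\ref{sec:p4}.

\section{The main results}\label{sec:results}

Except in Proposition~\ref{pr:opt}(ii), we assume that the bounded connected open set $\Omega$ admits the Poincar\'e inequality, which we write as
\begin{equation}\label{eq:poinc}
\int_\Omega\int_\Omega|\phi(x)-\phi(y)|^p\dd x\dd y\le\Lambda\int_\Omega|\nabla\phi|^p\qquad(\phi\in W^1_p(\Omega)).
\end{equation}
The relative isoperimetric inequality implies \eqref{eq:poinc} for every $p\ge1$, see \cite{Maz}. The space $\R^N$ carries the maximum norm. For $I\subset\{1,\dots,N\}$ and $j\notin I$ put, in block notation,
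\[
\Delta_I=\det A_{II},\qquad
\Delta_{I,j}=\det\begin{pmatrix}A_{II}&\bmm_I\\A_{jI}&m_j\end{pmatrix},
\]
so that $\Delta_\varnothing=1$ and $\Delta_{\varnothing,j}=m_j$. In the following assumptions $\kappa\in(0,1]$ and $L\ge0$ are constants, and the bounds hold throughout $\Omega$.

\begin{assumption}\label{a1}
The coefficients belong to $W^1_\infty(\Omega)$, with $|a_{ij}|,|m_i|\le1/\kappa$ and $|\nabla a_{ij}|,|\nabla m_i|\le L$.
\end{assumption}

\begin{assumption}\label{a2}
$|\Delta_I|\ge\kappa$ for all $I$.
\end{assumption}

\begin{assumption}\label{a3}
$|\Delta_{I,j}|\ge\kappa$ for all $I$ and $j\notin I$.
\end{assumption}

We speak of the \emph{positive case} if the three assumptions hold and all the determinants are positive. This is the case treated in \cite{KMV}. Set $K=N!\,\kappa^{-N-1}$. For $1\le M\le\infty$, let $D_M\le D$ be obtained from $D$ by replacing the weights $u_i$ with $\min(u_i,M)$.

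\begin{theorem}\label{th1}
Under Assumptions~\ref{a1}--\ref{a3} there is $C=C(N,p,\kappa,L)$ such that for all $\bu\in W^1_p(\Omega;\R^N_+)$ and $1\le M\le\infty$,
\begin{equation}\label{eq:th1}
\sum_{i=1}^N\int_\Omega\min(u_i,M)\int_\Omega|f_i|^p\le C(1+\Lambda)D_M(\bu).
\end{equation}
In particular, \eqref{eq:main} holds. In the positive case one can take $C=N^2(2K)^{6p+6}$, regardless of $L$.
\end{theorem}

We measure the distance from the states $\bu_I$ by
\[
\delta_I(\bu)=\int_\Omega\Bigl(\sum_{i\in I}u_i+\sum_{j\notin I}|f_j|^p\Bigr),\qquad
\delta(\bu)=\min\Bigl(1,\min_{I\ne\varnothing}\delta_I(\bu)\Bigr).
\]
Note that $\delta_\varnothing=E$.

\begin{corollary}\label{cor}
Under Assumptions~\ref{a1}--\ref{a3}, all $\bu\in W^1_p(\Omega;\R^N_+)$ satisfy
\begin{equation}\label{eq:cor}
\min_I\delta_I(\bu)\le C(1+\Lambda)D_1(\bu),\qquad
\delta(\bu)E(\bu)\le C(1+\Lambda)D_1(\bu).
\end{equation}
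Here $C=C(N,p,\kappa,L)$, and $C$ is independent of $L$ in the positive case.
\end{corollary}

\begin{remark}
Theorems 1 and 2 of \cite{KMV} follow. Indeed, if $D_1/E\to0$ along a sequence of functions and coefficients with fixed $\kappa$, then the functions are bounded in $L^p$ by \eqref{eq:norm} and \eqref{eq:crude} below, and $\delta\to0$ by \eqref{eq:cor}. The hypotheses of those theorems exclude such sequences.
\end{remark}

For constant coefficients Assumption~\ref{a3} is superfluous, and there is a stronger inequality without the terms $u_i|f_i|^p$.

\begin{theorem}\label{th2}
Let $A$ be a constant matrix with $|a_{ij}|\le1/\kappa$ that satisfies Assumption~\ref{a2}, and let $\bmm\in\R^N$ be arbitrary. There is $C=C(N,p,\kappa)$ such that for all $\bu\in W^1_p(\Omega;\R^N_+)$,
\begin{equation}\label{eq:th2}
\sum_{i=1}^N\int_\Omega\int_\Omega u_i(x)\,|f_i(x)-f_i(y)|^p\dd x\dd y\le C\Lambda\int_\Omega\sum_{i=1}^Nu_i|\nabla f_i|^p.
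\end{equation}
Consequently, \eqref{eq:main} holds with $C_*=2^{p-1}(1+C\Lambda)$.
\end{theorem}

For variable coefficients without Assumption~\ref{a3}, the graphs of the $\bu_I$ may meet, and $D$ may have further zeros. By a \emph{steady state} we mean a continuous $\bz\colon\Omega\to\R^N_+$ with $z_if_i(\bz)\equiv0$ for all $i$. It is \emph{degenerate} if $\bz\not\equiv\bu^\infty$. A steady state is a continuous selection of the finitely many functions $\bu_I$, so it lies in $W^1_\infty$, and $D(\bz)=0$. Thus each degenerate steady state violates \eqref{eq:kmv}. Apart from one borderline case, there is no other obstruction.

\begin{theorem}\label{th3}
Let Assumptions~\ref{a1} and~\ref{a2} hold, and let $\alpha:=\inf_{x,i}u_i^\infty(x)\ne0$. Suppose that no sequence in $\mathbf U\subset W^1_p(\Omega;\R^N_+)$ converges in $L^{p+1}$ to a degenerate steady state. Then \eqref{eq:kmv} holds on $\mathbf U$ with some constant $C$. If $\alpha>0$, then moreover
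\begin{equation}\label{eq:th3}
E(\bu)\int_\Omega\min_iu_i\le C(N,p,\kappa,\alpha)(1+\Lambda)D(\bu)\qquad(\bu\in W^1_p(\Omega;\R^N_+)).
\end{equation}
\end{theorem}

The first assertion of Theorem~\ref{th3} is proved by compactness. The constants in \eqref{eq:th1}--\eqref{eq:th3} are computable, although we have not optimized them in $N$, $p$ and $\kappa$. The results are sharp in the following respects.

\begin{proposition}\label{pr:opt}
\textup{(i)} In the positive case, each $\bu_I$ with $I\ne\varnothing$ is a uniform limit of nonnegative functions with $0<D(\bu)\le C\delta(\bu)E(\bu)$, where $C$ is fixed.

\textup{(ii)} Let Assumptions~\ref{a1} and~\ref{a2} hold on an arbitrary bounded domain, and let $\alpha>0$. If \eqref{eq:kmv} holds for all $\bu$ with $\int_\Omega\min_iu_i\ge\alpha/2$, in particular if \eqref{eq:main} holds, then $\Omega$ admits \eqref{eq:poinc}.

\textup{(iii)} Let $p>1$ and let $A$ be constant and invertible. Then \eqref{eq:main} holds for every $\bmm\in\R^N$ if and only if all principal minors of $A$ are nonzero.

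\textup{(iv)} Assumption~\ref{a3} cannot be omitted from Theorem~\ref{th1}, nor the condition $\alpha\ne0$ from Theorem~\ref{th3}.
\end{proposition}

Finally, let $p=2$, let $A$ be symmetric positive definite, and consider the entropy
\[
\mathcal E(\bu)=\frac12\int_\Omega A(\bu-\bu^\infty)\cdot(\bu-\bu^\infty).
\]
A \emph{dissipative solution} of \eqref{eq:pde} is a nonnegative $\bu\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ such that
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega u_iw=\int_\Omega u_i(\nabla f_i\cdot\nabla w+f_iw)\qquad(w\in C^1(\overline\Omega))
\]
in the sense of distributions, and
\begin{equation}\label{eq:edi}
\mathcal E(\bu(t_1))+\int_{t_0}^{t_1}D(\bu(t))\dd t\le\mathcal E(\bu(t_0))\qquad(t_1\ge t_0)
\end{equation}
for $t_0=0$ and for almost every $t_0>0$. By weak lower semicontinuity, it makes no difference whether all or almost all $t_1$ are meant. These are the solutions constructed in \cite{KMVb}.

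\begin{theorem}\label{th4}
Let $\Omega$ be Lipschitz, let $A$ be symmetric positive definite, and let $\bu$ be a dissipative solution with $\bu(0)=\bu^0$.

\textup{(i)} Let $d\le2$. Assume either the positive case, or that $A$ and $\bmm$ are constant and all components of $\bu^\infty$ are positive. If no component of $\bu^0$ vanishes identically, then
\[
\min_i\int_\Omega u_i(t)\ge c,\qquad\mathcal E(\bu(t))\le e^{-\gamma t}\mathcal E(\bu^0)\qquad(t\ge0).
\]
The constants $c,\gamma>0$ depend only on $\Omega$, $A$, $\bmm$, an upper bound for $\mathcal E(\bu^0)$, and a positive lower bound for $\min_i\int_\Omega u^0_i$.

\textup{(ii)} In the positive case, for every $d$ and every $\bu^0$, the solution converges exponentially in $L^2$ to one of the states $\bu_I$.
\end{theorem}

\section{Auxiliary functions}\label{sec:aux}

Assumptions~\ref{a1} and~\ref{a2} are in force in this section. At a given point of $\Omega$, set
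\[
\eta(\bv)=\max_k\min\bigl(v_k,|f_k(\bv)|\bigr),\qquad
\psi_M(\bv)=\sum_k\min(v_k,M)|f_k(\bv)|^p\qquad(\bv\in\R^N_+).
\]
Clearly,
\begin{equation}\label{eq:psi}
\psi_M\ge\min(\eta,M)\,\eta^p.
\end{equation}

\begin{lemma}\label{l:alg}
For all $I$ and $\xi\in\R^N$,
\begin{equation}\label{eq:norm}
|A\xi|\le K|\xi|,\qquad|\xi|\le K\max\bigl(\{|\xi_i|:i\in I\}\cup\{|(A\xi)_j|:j\notin I\}\bigr).
\end{equation}
Further, $|\bu_I|\le K$ and $|\bff(\bu_I)|\le K$, and every $\bv\in\R^N_+$ satisfies
\begin{equation}\label{eq:eta}
\min_I|\bv-\bu_I|\le K\eta(\bv),\qquad|\bv|\le K(1+\eta(\bv)),\qquad|\bff(\bv)|\le K^2(1+\eta(\bv)).
\end{equation}
Under Assumption~\ref{a3},
\begin{equation}\label{eq:sep}
|u_{Ij}|\ge1/K\quad(j\notin I),\qquad|f_i(\bu_I)|\ge1/K\quad(i\in I),
\end{equation}
and hence $|\bu_I-\bu_J|\ge1/K$ for $I\ne J$. In the positive case \eqref{eq:sep} holds without the absolute values.
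\end{lemma}

Distinguishing between $\eta\le1$ and $\eta>1$, we deduce from \eqref{eq:psi} and \eqref{eq:eta} that, with $C=C(N,p,\kappa)$,
\begin{equation}\label{eq:crude}
v_i+v_i^p\le C\bigl(\min(v_i,1)+\psi_1(\bv)\bigr),\qquad E(\bu)\le C\bigl(1+D_1(\bu)\bigr).
\end{equation}

The next statement is an explicit form of \cite[Lemma 1]{KMV}.

\begin{lemma}\label{l:pos}
In the positive case, put $s(\bv)=\max\bigl(0,\max_k(-f_k(\bv)/m_k)\bigr)$. Then
\[
v_j+f_j(\bv)+s(\bv)m_j\ge1/K\qquad(\bv\in\R^N_+,\ j=1,\dots,N).
\]
\end{lemma}

Without positivity we use a different tool. A \emph{path} is an absolutely continuous map $\omega=(x,\bv)\colon[0,1]\to\Omega\times\R^N_+$. Writing $\bff(t)=\bmm(x(t))-A(x(t))\bv(t)$, we define for $\eps>0$
\[
\ell_\eps(\omega)=\int_0^1\Bigl(L|\dot x|+\sum_j1_{[v_j>\eps]}|\dot f_j|\Bigr)\dd t .
\]
For constant coefficients we take $L=0$. Although $\ell_\eps$ ignores the variation of $f_j$ where $v_j\le\eps$, it controls the oscillation $\osc\bv=\sup_{t,t'}|\bv(t)-\bv(t')|$ up to an error of order $\eps$. Put $Q=(3K)^{N+1}$.

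\begin{lemma}\label{l:osc}
If $|\bv|\le R$ along $\omega$, then $\osc\bv\le Q\bigl(\eps+(1+NR)\ell_\eps(\omega)\bigr)$. For constant coefficients, every path satisfies $\osc\bv\le Q(\eps+\ell_\eps(\omega))$.
\end{lemma}

We pass from paths to Sobolev functions by McShane's extension formula \cite{McS}. For $\bu\in W^1_p(\Omega;\R^N_+)$ let $g_\eps=\sum_j1_{[u_j>\eps]}|\nabla f_j|$, so that
\begin{equation}\label{eq:g}
\int_\Omega g_\eps^p\le N^{p-1}\eps^{-1}D_M(\bu)\qquad(\eps\le M).
\end{equation}

\begin{lemma}\label{l:ext}
Let $F$ be a real function on a nonempty set $S\subset\Omega\times\R^N_+$, let $b>0$, and suppose that
\[
\Phi(x,\bv)=\inf\bigl\{F(\omega(0))+b\,\ell_\eps(\omega):\ \omega(0)\in S,\ \omega(1)=(x,\bv)\bigr\}
\]
is everywhere finite. Then for $\bu\in W^1_p(\Omega;\R^N_+)$ the function $\phi(x)=\Phi(x,\bu(x))$ belongs to $W^1_{p,\rm loc}(\Omega)$, and $|\nabla\phi|\le b(L+g_\eps)$. If $\Phi$ is bounded or $L=0$, then $\phi\in W^1_p(\Omega)$.
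\end{lemma}

For constant coefficients, \eqref{eq:norm} and Lemmas~\ref{l:osc} and~\ref{l:ext} do not use the bound on $\bmm$.

\begin{corollary}\label{c:phi}
There is $b=b(N,\kappa)$ such that for all $I$, $\eps>0$ and $\bu\in W^1_p(\Omega;\R^N_+)$ one can find $\phi_I\in W^1_p(\Omega;[0,1])$ with
\[
0\le\min(1,|\bu-\bu_I|)-\phi_I\le2Q\eps,\qquad|\nabla\phi_I|\le b(L+g_\eps).
\]
\end{corollary}

\section{Proof of the theorems}

We write $\eta(x)$ and $\psi_M(x)$ for the values of these functions at $\bu(x)$. For $a>0$, let $\theta_a$ be the continuous function that equals $0$ on $(-\infty,a/2]$, equals $1$ on $[a,\infty)$, and is affine in between.

\subsection{Nonvanishing determinants}\label{sec:p1}

\begin{proof}[Proof of Theorem~\ref{th1}]
Write $\tilde u_i=\min(u_i,M)$, and split $\Omega$ into the disjoint sets
\[
G_I=\bigl[\,|\bu-\bu_I|\le1/(8K^3)\,\bigr],\qquad B=\Omega\setminus\bigcup_IG_I.
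\]
By Lemma~\ref{l:alg}, on $G_I$ we have $|\bff-\bff(\bu_I)|\le1/(8K^2)$ and $|\bu|,|\bff|\le2K$, and on $B$ we have $\eta\ge1/(8K^4)$.

\emph{Step 1. A two-point inequality.} Call a finite family $\{\chi_\nu\}$ of functions \emph{separating} if $\max_\nu|\chi_\nu(x)-\chi_\nu(y)|\ge1$ whenever $x\in G_I$, $y\in G_J$ and $I\ne J$. We claim that for such a family
\begin{equation}\label{eq:two}
\tilde u_i(x)|f_i(y)|^p\le(9K^6)^{p+1}\bigl(\psi_M(x)+\psi_M(y)\bigr)+(2K)^{p+1}\sum_\nu|\chi_\nu(x)-\chi_\nu(y)|^p .
\end{equation}

Suppose that $x$ or $y$ lies in $B$. Then $h=\max(\eta(x),\eta(y))\ge1/(8K^4)$, and \eqref{eq:eta} gives $|\bu|,|\bff|\le9K^6h$ at both points. The left-hand side is thus at most $(9K^6)^{p+1}\min(h,M)h^p$, and we apply \eqref{eq:psi}.

Suppose that $x,y\in G_I$. If $i\in I$, then $|f_i(x)|\ge1/(2K)$ by \eqref{eq:sep}, so $|f_i(y)|\le4K^2|f_i(x)|$. If $i\notin I$, then $\tilde u_i(y)\ge1/(2K)$, so $\tilde u_i(x)\le4K^2\tilde u_i(y)$. Either bound gives \eqref{eq:two}.

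In the remaining case the left-hand side is at most $(2K)^{p+1}$ and the sum over $\nu$ is at least $1$. This proves the claim.

Integrate \eqref{eq:two} over $\Omega\times\Omega$. By \eqref{eq:poinc}, it suffices to find a separating family of at most $2^N$ functions with $\int_\Omega|\nabla\chi_\nu|^p\le CD_M(\bu)$.

\emph{Step 2. The general case.} Take $\phi_I$ from Corollary~\ref{c:phi} with $\eps=1/(8KQ)$. Then $\phi_I\le1/(8K)$ on $G_I$. On $G_J$, $J\ne I$, we have $|\bu-\bu_I|\ge7/(8K)$ and hence $\phi_I\ge5/(8K)$. So $\chi_I=\theta_{1/(2K)}(\phi_I)$ equals $0$ on $G_I$ and $1$ on every other $G_J$, and the family $\{\chi_I\}$ is separating. Moreover, $\nabla\chi_I=0$ a.e.\ outside $B$. Therefore
\[
\int_\Omega|\nabla\chi_I|^p\le C\Bigl(L^p|B|+\int_\Omega g_\eps^p\Bigr)\le CD_M(\bu),
\]
by \eqref{eq:g} and because $\psi_M\ge(8K^4)^{-p-1}$ on $B$.

\emph{Step 3. The positive case.} Put $\sigma=1/(4K^2)$ and
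\[
h_i=\max(f_i,-f_1,\dots,-f_N),\qquad\chi_i=\theta_\sigma(h_i)\qquad(i=1,\dots,N).
\]
The super-level sets of $h_i$ are the merged sets of \cite[Section 4.5]{KMV}. On $G_I$ we have $f_i\ge\sigma$ for $i\in I$ and $|f_j|\le\sigma/2$ for $j\notin I$. Hence $\chi_i=1$ there for $i\in I$ and $\chi_i=0$ for $i\notin I$, so the family is separating.

At almost every point where $\nabla\chi_i\ne0$ there is $k$ with $|f_k|=h_i<\sigma$ and $|\nabla h_i|=|\nabla f_k|$. At such a point all $f_j$ exceed $-\sigma$. Since $\kappa\le m_j\le1/\kappa$ and $\kappa^{-2}\le K$, we get $s(\bu)m_k\le\sigma/\kappa^2\le1/(4K)$. Lemma~\ref{l:pos} now gives $u_k\ge1/(2K)$. Consequently,
\[
\int_\Omega|\nabla\chi_i|^p\le2K(8K^2)^pD_M(\bu).
\]
The left-hand side of \eqref{eq:th1} is therefore at most
\[
\bigl(2N(9K^6)^{p+1}+N^2(16K^3)^{p+1}\Lambda\bigr)D_M(\bu)\le N^2(2K)^{6p+6}(1+\Lambda)D_M(\bu).\qedhere
\]
\end{proof}

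\begin{proof}[Proof of Corollary~\ref{cor}]
Take $M=1$, and put $H=(1+\Lambda)D_1(\bu)$ and $I=\{i:\int_\Omega\tilde u_i<c\}$, with $c>0$ to be chosen. Theorem~\ref{th1} gives $\int_\Omega|f_j|^p\le CH/c$ for $j\notin I$. By \eqref{eq:norm} and \eqref{eq:crude},
\[
\|\bff-\bff(\bu_I)\|_{L^1}\le K^2\int_\Omega\Bigl(\sum_{i\in I}u_i+\sum_{j\notin I}|f_j|\Bigr)\le C\bigl(c+H+(H/c)^{1/p}\bigr).
\]
Choose $c$ and then $H_0>0$ so that the right-hand side is at most $1/(2K)$ for $H\le H_0$. For such $H$, \eqref{eq:sep} gives $\|f_i\|_{L^p}\ge1/(2K)$ for $i\in I$. A second application of Theorem~\ref{th1} yields $\int_\Omega\tilde u_i\le CH$ for $i\in I$, and so $\delta_I\le CH$ by \eqref{eq:crude}. For $H>H_0$ we have $\delta_\varnothing=E\le CH$ by \eqref{eq:crude}. This proves the first inequality in \eqref{eq:cor}.

If the minimum in it is attained at $I=\varnothing$, the second inequality is immediate. Otherwise $\delta\le CH$, and $\delta E\le C\delta(1+H)\le CH$ because $\delta\le1$.
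\end{proof}

\subsection{Constant coefficients}\label{sec:p2}

\begin{proof}[Proof of Theorem~\ref{th2}]
Fix $i$ and $\tau>0$, and put $\eps=\tau/(4Q)$ and $b=2KQ$. We claim that every path with $v_i(0)\ge\tau$ satisfies
\begin{equation}\label{eq:path}
|f_i(1)-f_i(0)|\le b\,\ell_\eps(\omega).
\end{equation}
This is clear if $v_i>\eps$ along the whole path. Otherwise Lemma~\ref{l:osc} gives
\[
2Q\eps\le\tau-\eps\le\osc\bv\le Q(\eps+\ell_\eps(\omega)).
\]
Hence $\eps\le\ell_\eps(\omega)$ and $|f_i(1)-f_i(0)|\le K\osc\bv\le2KQ\ell_\eps(\omega)$, as claimed.

Apply Lemma~\ref{l:ext} with $S=\{v_i\ge\tau\}$ and $F=\pm f_i$. By \eqref{eq:path}, the resulting functions satisfy $\Phi^\pm\ge\pm f_i$ everywhere, with equality on $S$. So, if $u_i(x)\ge\tau$, then for every $y$
\[
\pm\bigl(f_i(y)-f_i(x)\bigr)\le\phi^\pm(y)-\phi^\pm(x).
\]
As $|\nabla\phi^\pm|\le bg_\eps$, the Poincar\'e inequality gives
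\[
\int_{[u_i\ge\tau]}\int_\Omega|f_i(x)-f_i(y)|^p\dd y\dd x\le2\Lambda b^pN^{p-1}\sum_j\int_{[4Qu_j>\tau]}|\nabla f_j|^p .
\]
Integrating over $\tau\in(0,\infty)$ and summing over $i$, we obtain \eqref{eq:th2} with $C=8Q(Nb)^p$. Finally, \eqref{eq:main} follows from $|f_i(y)|^p\le2^{p-1}(|f_i(x)|^p+|f_i(x)-f_i(y)|^p)$.
\end{proof}

\subsection{General steady states}\label{sec:p3}

\begin{proof}[Proof of Theorem~\ref{th3}]
\emph{Step 1. Inequality \eqref{eq:th3}.} Let $\alpha>0$, $\sigma=\alpha/(2K)$ and $\chi=\theta_\sigma(|\bff|)$. Where $|\bff|\le\sigma$, all $u_i$ are at least $\alpha/2$ by \eqref{eq:norm}. Hence $\int_\Omega|\nabla\chi|^p\le CD(\bu)$, and by \eqref{eq:poinc} it is enough to show that
\[
\min_iu_i(x)\,|\bff(y)|^p\le C\bigl(\psi_\infty(x)+\psi_\infty(y)+|\chi(x)-\chi(y)|^p\bigr).
\]
If $\max(\eta(x),\eta(y))\ge1$, this follows from \eqref{eq:psi} and \eqref{eq:eta}. Otherwise $|\bu|,|\bff|\le2K^2$ at both points, and there are three possibilities. If $|\bff(x)|\ge\sigma/2$, then $\min_iu_i(x)\le C\psi_\infty(x)$. If $|\bff(y)|\le\sigma$, then $|\bff(y)|^p\le C\psi_\infty(y)$. If neither holds, then $\chi(x)=0$ and $\chi(y)=1$. The required bound follows in each case.

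\emph{Step 2. If $D(\bu_n)\to0$, then a subsequence converges in $L^{p+1}$ to a steady state.} Choose $\eps_n\to0$ with $D(\bu_n)/\eps_n\to0$, and let $\phi_{I,n}$ be given by Corollary~\ref{c:phi} for $\bu_n$ and $\eps_n$. By \eqref{eq:g}, we have $|\nabla\phi_{I,n}|\le bL+r_n$ with $r_n\to0$ in $L^p$. By Rellich's theorem on balls, along a subsequence $\phi_{I,n}\to\phi_I$ a.e.\ for every $I$. The limits satisfy $|\nabla\phi_I|\le bL$, so we may take them continuous. By \eqref{eq:psi}, $\eta(\bu_n)\to0$ in $L^{p+1}$, and we may assume that it does so a.e. Thus
\[
\min(1,|\bu_n-\bu_I|)\to\phi_I\quad\text{a.e.}
\]
From \eqref{eq:eta} and the triangle inequality we infer that
\[
\min_I\phi_I=0,\qquad\min(1,|\bu_I-\bu_J|)\le\phi_I+\phi_J
\]
almost everywhere, and hence everywhere. So the relatively closed sets $Z_I=[\phi_I=0]$ cover $\Omega$, and $\bu_I=\bu_J$ on $Z_I\cap Z_J$. The function $\bz$ equal to $\bu_I$ on each $Z_I$ is therefore well defined and continuous. We have $\bu_n\to\bz$ a.e., so $\bz$ is nonnegative and is a steady state. Since $|\bu_n|\le K(1+\eta(\bu_n))$, the convergence holds in $L^{p+1}$.

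\emph{Step 3. Conclusion.} Suppose that $\bu_n\in\mathbf U$ and $E(\bu_n)>nD(\bu_n)$. Then $D(\bu_n)\to0$ by \eqref{eq:crude}. By Step 2 and the hypothesis on $\mathbf U$, a subsequence converges to $\bu^\infty$ in $L^{p+1}$. Hence $\alpha\ge0$, so that $\alpha>0$, and $\int_\Omega\min_iu_{n,i}\ge\alpha/2$ for infinitely many $n$. This contradicts \eqref{eq:th3}.
\end{proof}

\subsection{Optimality}\label{sec:opt}

\begin{proof}[Proof of Proposition~\ref{pr:opt}]
(i) For small $\tau_1>0$ and $\tau_2\ge0$, define $\bu$ by $u_i=\tau_1$ $(i\in I)$ and $f_j=\tau_2$ $(j\notin I)$. By Lemma~\ref{l:alg}, $\bu$ is nonnegative and uniformly close to $\bu_I$, and the quantities $\delta_J(\bu)$ with $J\ne I$, among them $E(\bu)$, are bounded away from zero. Hence $\delta(\bu)=|I|\tau_1+(N-|I|)\tau_2^p$. Since $\nabla\bff$ is uniformly bounded and $\nabla f_j=0$ for $j\notin I$, we get $0<D(\bu)\le C\delta(\bu)$. As $\tau_1$ and $\tau_2$ are independent, both exponents $1$ and $p$ in $\delta_I$ are optimal.

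(ii) We use Maz'ya's truncation method \cite{Maz}. Let $\chi\in W^1_p(\Omega;[0,1])$ vanish on a set of measure at least $1/2$, and take $\bu=(1-\chi)\bu^\infty$. Then $\bff=\chi\bmm$ and $|\bmm|\ge\alpha/K$, so \eqref{eq:kmv} gives
\[
|[\chi=1]|\le C\int_{[0<\chi<1]}(1+|\nabla\chi|^p).
\]
Let $w\in W^1_p(\Omega;\R_+)$ vanish on a set of measure at least $1/2$, and let $\lambda>1$. Insert $\chi=\min\bigl(1,(w-t)_+/((\lambda-1)t)\bigr)$, multiply by $pt^{p-1}$, and integrate over $t>0$:
\[
\lambda^{-p}\int_\Omega w^p\le C(1-\lambda^{-p})\int_\Omega w^p+\frac{Cp\log\lambda}{(\lambda-1)^p}\int_\Omega|\nabla w|^p .
\]
For $\lambda$ close to $1$, the first term on the right can be absorbed. Taking $w=(\phi-a)_\pm$, where $a$ is a median of $\phi$, we obtain \eqref{eq:poinc}.

(iii) Sufficiency is Theorem~\ref{th2}. Suppose that $\Delta_J=0$. There is $\xi$ supported in $J$ with $|\xi|=1$ and $(A\xi)_j=0$ for $j\in J$. As $A$ is invertible, $(A\xi)_k\ne0$ for some $k\notin J$. Let $\bz=\sum_{j\in J}\mathbf e_j$ and $\bmm=A\bz$. Take nonzero $\zeta_1,\zeta_2\in C_c^\infty(\Omega;[0,1])$ with disjoint supports, and put
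\[
\bu=\bz+\zeta_1\xi+t\zeta_2\mathbf e_k\qquad(0<t<1).
\]
Outside the support of $\zeta_2$ we have $f_j=0$ for $j\in J$ and $u_j=0$ for $j\notin J$. Hence $D(\bu)=O(t^p)$, whereas $\int_\Omega u_k\int_\Omega|f_k|^p\ge ct$. So \eqref{eq:main} fails as $t\to0$.

(iv) Let $N=1$ and $A=1$. If $m$ changes sign, then $u=m_+$ violates \eqref{eq:main}. If $m\equiv0$, there is no degenerate steady state, yet $D(u)/E(u)\to0$ for constant $u\to0$.
\end{proof}

\subsection{Long-time behaviour}\label{sec:p4}

Here $p=2$, we write $D=D(\bu(t))$, and constants may depend on $\Omega$, $A$, $\bmm$ and a number $\mathcal E_0\ge\mathcal E(\bu^0)$. The functionals $\mathcal E$ and $E$ are comparable. By \eqref{eq:edi}, there is $R$ such that
\begin{equation}\label{eq:apriori}
\|u_i(t)\|_{L^2}\le R,\qquad\int_0^\infty D\dd t\le\mathcal E_0.
\end{equation}
Let $\bmu(t)=\int_\Omega\bu(t)$. The test function $w=1$ gives $\dot\mu_i=\int_\Omega u_if_i$. Thus $\bmu$ is Lipschitz, and $|\dot\bmu|\le C\sqrt D$.

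\begin{proof}[Proof of Theorem~\ref{th4}\textup{(i)}]
We work on the maximal time interval on which all $\mu_i$ are positive, and put $y_i=2+\log(R/\mu_i)\ge2$. On a bounded Lipschitz domain of dimension $d\le2$, Trudinger's inequality \cite{Tr} gives $\|w\|_{L^q}\le C\sqrt q\,\|w\|_{H^1}$ for all $q\ge2$. By H\"older's inequality, $\int_\Omega u_i|w|\le\mu_i(R/\mu_i)^{2/q}\|w\|_{L^q}$. Choosing $q=y_i$, we obtain
\begin{equation}\label{eq:trud}
\frac1{\mu_i}\int_\Omega u_i|w|\le C\sqrt{y_i}\,\|w\|_{H^1}\qquad(w\in H^1(\Omega)).
\end{equation}

\emph{Step 1. The positive case.} Let $s=s(\bu)$ be as in Lemma~\ref{l:pos}. Almost everywhere on $[s>0]$ there is $k$ with $s=-f_k/m_k$ and $\nabla s=-\nabla(f_k/m_k)$. For this $k$ the lemma gives $u_k\ge1/K$. Hence $\|s\|_{H^1}^2\le CD$. By the same lemma, the function
\[
w_i=\Bigl(\frac1{2K}-f_i-sm_i\Bigr)_+
\]
vanishes on $[u_i\le1/(2K)]$, so $\|\nabla w_i\|^2_{L^2}\le CD$. If $\mu_i\le1/(4K)$, that set has measure at least $1/2$, and \eqref{eq:poinc} gives $\|w_i\|^2_{H^1}\le CD$. Since $f_i\ge1/(2K)-w_i-sm_i$, it follows from \eqref{eq:trud} and Young's inequality that
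\[
\dot y_i=-\frac1{\mu_i}\int_\Omega u_if_i\le-\frac1{2K}+C\sqrt{y_iD}\le C'Dy_i
\]
for almost all $t$ with $y_i>y_*:=2+\log(4KR)$. By \eqref{eq:apriori} and Gr\"onwall's lemma,
\[
y_i(t)\le e^{C'\mathcal E_0}\max(y_i(0),y_*).
\]

\emph{Step 2. Constant coefficients.} Apply Lemma~\ref{l:ext} with $S=\Omega\times\R^N_+$, $F=v_k$ and $b=Q$. By Lemma~\ref{l:osc} and \eqref{eq:g}, the resulting function $\phi_k$ satisfies $0\le u_k-\phi_k\le Q\eps$ and $\|\nabla\phi_k\|_{L^2}^2\le CD/\eps$. Thus $|u_k-\mu_k|\le Q\eps+|w_k|$, where $w_k=\phi_k-\int_\Omega\phi_k$ and $\|w_k\|_{H^1}^2\le CD/\eps$. As $\bff=A(\bu^\infty-\bu)$, inequality \eqref{eq:trud} shows that the masses nearly solve the Lotka--Volterra system:
\[
\Bigl|\frac{\dot\mu_i}{\mu_i}-\bigl(A(\bu^\infty-\bmu)\bigr)_i\Bigr|\le C\eps+C\sqrt{y_iD/\eps}.
\]
Volterra's Lyapunov function $Y=\sum_i(\mu_i+u_i^\infty y_i)$ therefore satisfies
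\[
\dot Y=\sum_i(\mu_i-u_i^\infty)\frac{\dot\mu_i}{\mu_i}\le-c|\bmu-\bu^\infty|^2+C\eps+C\sqrt{YD/\eps}.
\]
There is $Y_*$ such that $Y>Y_*$ forces $\mu_i\le u_i^\infty/2$ for some $i$. Fixing a sufficiently small $\eps$, we get $\dot Y\le-c'+C\sqrt{YD}\le C'DY$ for almost all $t$ with $Y>Y_*$. Hence $Y(t)\le e^{C'\mathcal E_0}\max(Y(0),Y_*)$.

\emph{Step 3. Decay of the entropy.} In both cases the $y_i$ are bounded. So the maximal interval is $[0,\infty)$, and $\mu_i(t)\ge c>0$ with the stated dependence. Theorem~\ref{th1} or Theorem~\ref{th2} now gives $D\ge\gamma\mathcal E$ for almost all $t$. By \eqref{eq:edi},
\[
\bigl(1+\gamma(t_1-t_0)\bigr)\mathcal E(\bu(t_1))\le\mathcal E(\bu(t_0))
\]
for all admissible $t_0$ and all $t_1\ge t_0$. Iterating over finer and finer partitions of $[0,t]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}\textup{(ii)}]
By \eqref{eq:cor}, \eqref{eq:norm} and \eqref{eq:crude}, for almost every $t$ there is $I(t)$ with
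\[
\|\bu(t)-\bu_{I(t)}\|_{L^2}^2\le CD.
\]
The distance from $\bmu(t)$ to the set of the $2^N$ distinct points $\int_\Omega\bu_I$ is thus Lipschitz and square integrable in $t$, so it tends to zero. Hence $\bmu(t)\to\int_\Omega\bu_I$ for one $I$. For large $t$, either $I(t)=I$ or $D\ge c>0$. In both cases $\|\bu(t)-\bu_I\|_{L^2}^2\le CD$. We have the identity
\begin{equation}\label{eq:rel}
r(t):=\mathcal E(\bu(t))-\mathcal E(\bu_I)=\frac12\int_\Omega A(\bu-\bu_I)\cdot(\bu-\bu_I)-\sum_{i\in I}\int_\Omega u_if_i(\bu_I).
\end{equation}
It shows that $r\le CD$ for almost all large $t$, and that $r\to0$ along a sequence of times tending to infinity. By \eqref{eq:edi},
\[
\int_t^\infty D\le r(t)\le CD(\bu(t))\qquad\text{for almost all large }t,
\]
so $\int_t^\infty D$ decays exponentially. For all large $t$ we also have
\[
r(t)\le\int_{t-1}^tr\le C\int_{t-1}^\infty D,\qquad\mu_i(t)\le C\int_t^\infty\sqrt D\quad(i\in I).
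\]
Both bounds decay exponentially. By \eqref{eq:rel}, so does $\|\bu(t)-\bu_I\|_{L^2}$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:alg}]
The first inequality in \eqref{eq:norm} holds because $N/\kappa\le K$. Replace the rows of $A$ indexed by $I$ with the corresponding rows of the identity matrix. The new matrix has determinant $\Delta_J$, where $J$ is the complement of $I$, and its cofactors are bounded by $(N-1)!\,\kappa^{1-N}$. This gives the second inequality. As in \cite{KMV}, Cramer's rule yields
\[
u_{Ij}=\Delta_{J\setminus\{j\},j}/\Delta_J\quad(j\in J),\qquad f_i(\bu_I)=\Delta_{J,i}/\Delta_J\quad(i\in I).
\]
All the determinants are bounded by $N!\,\kappa^{-N}$, which proves the assertions about $\bu_I$ and $\bff(\bu_I)$. Finally, apply \eqref{eq:norm} with $I=\{k:v_k\le|f_k(\bv)|\}$ and $\xi=\bv-\bu_I$. We get $|\bv-\bu_I|\le K\eta(\bv)$, and \eqref{eq:eta} follows.
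\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pos}]
The affine function $h(\bv)=v_j+f_j(\bv)$ is at least $1/K$ at each $\bu_I$. Choose $I$ for which $h(\bu_I)$ is smallest. The functions $y_k=v_k$ $(k\in I)$ and $y_k=f_k$ $(k\notin I)$ are affine coordinates with origin $\bu_I$. By Lemma~\ref{l:alg}, the point $\bu_{I\triangle\{k\}}$ lies on the positive $y_k$-axis. Hence $h=h(\bu_I)+\sum_kc_ky_k$ with all $c_k\ge0$. It follows that $h(\bv)\ge1/K$ whenever $\bv\ge0$ and $\bff(\bv)\ge0$.

For arbitrary $\bv\ge0$ and $s=s(\bv)$ we have
\[
\bff\Bigl(\frac{\bv}{1+s}\Bigr)=\frac{\bff(\bv)+s\bmm}{1+s}\ge0.
\]
Thus $h(\bv/(1+s))\ge1/K$, that is, $v_j+f_j(\bv)+sm_j\ge(1+s)/K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:osc}]
Put $\lambda=\eps+(1+NR)\ell_\eps(\omega)$, or $\lambda=\eps+\ell_\eps(\omega)$ for constant coefficients. Call a pair $(T,I)$, where $T\subset[0,1]$ is a compact interval, \emph{admissible} if $v_j>\eps$ on $T$ for all $j\notin I$. For such a pair and $t,t'\in T$, we have
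\[
A(x(t'))\bigl(\bv(t)-\bv(t')\bigr)=\bff(t')-\bff(t)+\bmm(x(t))-\bmm(x(t'))-\bigl(A(x(t))-A(x(t'))\bigr)\bv(t).
\]
The components of this vector with $j\notin I$ are bounded by $\lambda$. As $\bv\ge0$, \eqref{eq:norm} gives
\begin{equation}\label{eq:osc}
\osc_T\bv\le K\max\Bigl(\lambda,\ \max_{i\in I}\max_Tv_i\Bigr).
\end{equation}

Let $q_n=(3K)^{n+1}$. We show by induction on $n=|I|$ that $\osc_T\bv\le q_n\lambda$ for every admissible pair. For $n=0$ this follows from \eqref{eq:osc}. Let $n\ge1$. If $v_i\le3q_{n-1}\lambda$ on $T$ for all $i\in I$, we again use \eqref{eq:osc}.

Otherwise $v_i(t_0)>3q_{n-1}\lambda$ for some $i\in I$ and $t_0\in T$. Let $T'$ be the connected component of $\{t\in T:v_i(t)\ge2\lambda\}$ containing $t_0$. The pair $(T',I\setminus\{i\})$ is admissible, so $\osc_{T'}\bv\le q_{n-1}\lambda$. Hence $v_i>2\lambda$ on $T'$, and $T'$ is both open and closed in $T$. Therefore $T'=T$, which completes the induction. The lemma is the case $T=[0,1]$, $n=N$.
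\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ext}]
The length $\ell_\eps$ is additive under concatenation and invariant under reversal. So every path satisfies
\begin{equation}\label{eq:lip}
|\Phi(\omega(1))-\Phi(\omega(0))|\le b\,\ell_\eps(\omega).
\end{equation}
Using straight segments, we see that $\Phi$ is locally Lipschitz, and Lipschitz in $\bv$ with constant $bNK$. If $L=0$, it does not depend on $x$. Hence $\phi\in L^p_{\rm loc}(\Omega)$, and $\phi\in L^p(\Omega)$ if $\Phi$ is bounded or $L=0$.

Given a unit vector $e\in\R^d$, take a representative of $\bu$ that is locally absolutely continuous on almost all lines parallel to $e$. Apply \eqref{eq:lip} to pieces of the graph of $\bu$ over these lines. It follows that $\phi$ is locally absolutely continuous on them, with $|\partial_e\phi|\le b(L+g_\eps)$ a.e. Thus $\phi\in W^1_{p,\rm loc}(\Omega)$. Letting $e$ run over a countable dense set of directions, we obtain the bound on $|\nabla\phi|$.
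\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:phi}]
Let $F(x,\bv)=\min(1,|\bv-\bu_I(x)|)$ and $R=K+1$, so that $F=1$ for $|\bv|\ge R$. By Cramer's rule, $|\nabla\bu_I|\le C(N,\kappa)L$. Lemma~\ref{l:osc} therefore gives $b=b(N,\kappa)$ such that
\[
|F(\omega(1))-F(\omega(0))|\le Q\eps+b\,\ell_\eps(\omega)
\]
for every path along which $|\bv|\le R$. For any other path, apply this to the parts before the first and after the last time at which $|\bv|\ge R$. Since $F=1$ at both times, the same bound holds with $2Q\eps$ in place of $Q\eps$. So the function $\Phi$ of Lemma~\ref{l:ext}, with $S=\Omega\times\R^N_+$, satisfies $\max(0,F-2Q\eps)\le\Phi\le F$. It remains to take $\phi_I(x)=\Phi(x,\bu(x))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GJ} N.~Geltner and A.~J\"ungel, \emph{Large-time asymptotics for general cross-diffusion systems and novel convex Sobolev inequalities}, arXiv:2609.27477.

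\bibitem{KW} W.~Kang and R.~J.~Williams, \emph{An invariance principle for semimartingale reflecting Brownian motions in domains with piecewise smooth boundaries}, Ann. Appl. Probab. 17 (2007), 741--779.

\bibitem{KMVa} S.~Kondratyev, L.~Monsaingeon and D.~Vorotnikov, \emph{A new optimal transport distance on the space of finite Radon measures}, Adv. Differential Equations 21 (2016), 1117--1164.

\bibitem{KMVb} S.~Kondratyev, L.~Monsaingeon and D.~Vorotnikov, \emph{A fitness-driven cross-diffusion system from population dynamics as a gradient flow}, J. Differential Equations 261 (2016); arXiv:1603.06431. Numbering refers to the arXiv version.

\bibitem{KMV} S.~Kondratyev, L.~Monsaingeon and D.~Vorotnikov, \emph{A new multicomponent Poincar\'e--Beckner inequality}, J. Funct. Anal. 272 (2017); arXiv:1603.06493. Numbering refers to the arXiv version.

\bibitem{KV1} S.~Kondratyev and D.~Vorotnikov, \emph{Nonlinear Fokker--Planck equations with reaction as gradient flows of the free energy}, J. Funct. Anal. 278 (2020); arXiv:1706.08957.

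\bibitem{KV2} S.~Kondratyev and D.~Vorotnikov, \emph{Convex Sobolev inequalities related to unbalanced optimal transport}, J. Differential Equations 268 (2020); arXiv:1904.04112.

\bibitem{Maz} V.~Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{McS} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{MZ} A.~Mielke and J.-J.~Zhu, \emph{Hellinger--Kantorovich gradient flows: global exponential decay of entropy functionals}, arXiv:2501.17049.

\bibitem{Tr} N.~S.~Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

\bibitem{W} R.~J.~Williams, \emph{An invariance principle for semimartingale reflecting Brownian motions in an orthant}, Queueing Systems 30 (1998), 5--25.

\end{thebibliography}
\end{document}
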